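# Source apportionment under unknown entrywise noise: sharp identifiability and consistent estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Spada, Creamean, Shupe and Datta proved that the source attribution matrix of a separable nonnegative factor model is identifiable and consistently estimable when the multiplicative error has rank one. We allow every entry to carry its own independent error, with unknown law and arbitrary size. For strictly positive profiles and $K\ge3$ sources, identifiability needs no further assumption. For $K=2$ we determine the exceptions exactly. For profiles with zeros, $K+2$ pollutants in general position suffice under a moment condition, and $K+1$ do not. In both settings we estimate $K$, the attribution matrix and the error laws with strong consistency, for arbitrary stationary ergodic separable source intensities.

## 1. Setting and previous results

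We study the model
$$Y_{ij}=\epsilon_{ij}\sum_{k=1}^K W_{ik}H_{kj},\qquad j=1,\dots,J,\quad J\ge3. \tag{1}$$
Write $\circ$ for the coordinatewise product, $|x|$ for the $\ell^1$ norm, and $\sim$ for equality in law.

A **decomposition** of a random vector $Y$ is a pair $(X,\epsilon)$ of random vectors in $(0,\infty)^J$ such that $X,\epsilon_1,\dots,\epsilon_J$ are independent, $E|X|<\infty$, and $X\circ\epsilon\sim Y$.

It is a **separable source model** if $X=H^\top W$, where $H\in\mathbb R_+^{K\times J}$ has rank $K$, $W\in\mathbb R_+^K$, and every basis vector $e_k$ lies in the support of $W/|W|$. The last condition follows from the probabilistic separability of [1]. The **attribution matrix** is
$$\Phi_{kj}=\frac{E(W_k)H_{kj}}{\sum_l E(W_l)H_{lj}}. \tag{2}$$

Let $C(X)$ be the smallest closed convex cone containing $X$ almost surely. In a separable model $C(X)=\operatorname{cone}(H)$, the cone generated by the rows $h_k$ of $H$.

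Two decompositions are **equivalent** if they differ by a change of units: $\tilde X\sim b\circ X$ and $b\circ\tilde\epsilon\sim\epsilon$ for some $b\in(0,\infty)^J$. Equivalent separable models have the same $K$, and the same $\Phi$ up to row order. Indeed, matching extreme rays gives $\tilde H=DH\operatorname{diag}(b)$ after reordering, with $D$ positive diagonal. Taking means gives $D\,E\tilde W=EW$, and both $D$ and $b$ cancel in (2).

### Previous results

- **Rank-one errors.** Jin et al. [1] prove identifiability of $\Phi$, and consistency for known $K$, when $\epsilon_{ij}=a_ib_j$. This is the case of (1) with deterministic errors, once $a_i$ is absorbed into $W_i$. Their simulations show non-vanishing estimation error under entrywise lognormal noise. For such noise, the normalized sample hull on which their method rests converges to the whole simplex.

- **Small or parametric errors.** The bounds of Barbarino, Gillis and Saha [2] and of Li, Guo and Zeng [3] vanish only as the noise level does. Saberi et al. [4] treat uniform weights with Gaussian noise. Wolbers and Stahel [5] identify a parametric lognormal model. Chakraborty and Nguyen [6] allow nonparametric latent laws, with noise from a parametric family.

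- **Second moments.** Factor analysis identifies the row space of $H$ under the Anderson–Rubin condition [7], which needs $J\ge2K+1$, and generically when $(J-K)^2>J+K$ [8]. Neither inequality holds for the data in [1], where $K=6$ and $J=10$.

- **Unknown error laws.** The closest results are those of Gassiat, Le Corff and Lehéricy [9] and Capitao-Miniconi, Gassiat and Lehéricy [10]. Applied to $\log Y$, they require a dependence condition and the bound $Ee^{\lambda\cdot\log X}\le Ae^{B|\lambda|^\rho}$ with $\rho<2$. This bound excludes lognormal and gamma intensities. Their estimators use i.i.d. data and a prespecified closed class of laws satisfying the dependence condition.

## 2. New results

Call a strictly positive $H$ **exceptional** if $K=2$ and its two rows become proportional after one column is deleted.

**Theorem 1 (positive profiles).** Any two separable source models for $Y$ with strictly positive, non-exceptional profile matrices are equivalent. In particular, the law of $Y$ determines $K$ and, up to row order, $\Phi$.

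Nothing is assumed about the laws of the $\epsilon_j$, and the case $J=K\ge3$ is included.

For a subspace $L\subset\mathbb R^J$, let $d(L)$ be the least number of nonzero coordinates of a nonzero vector in $L$. Write $d(H)$ when $L$ is the row space of $H$. Thus $d(H)\ge3$ means that $H$ keeps rank $K$ after any two columns are deleted. If every $K$ columns are independent, this is the condition $J\ge K+2$.

**Theorem 2 (arbitrary profiles).** Let $(X,\epsilon)$ and $(\tilde X,\tilde\epsilon)$ be decompositions of $Y$. Let $L,\tilde L$ be the linear spans of the supports of $X,\tilde X$. Suppose that $d(L)\ge3$ and that either

- (i) all moments of $Y$ are finite and $\dim\tilde L\le\dim L$, or
- (ii) $E|Y|^{J+1}<\infty$ and $d(\tilde L)\ge3$.

Then the decompositions are equivalent.

Theorem 2 assumes neither separability nor that any law is determined by its moments. For separable models it identifies $K$ and $\Phi$.

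**Proposition 3 (sharpness).**

- (a) Every exceptional $H$ occurs in a separable model whose $Y$ has a second separable model with two positive profiles and a different $\Phi$.
- (b) For every $K\ge2$ there is a $K\times(K+1)$ matrix $H\ge0$, with every $K$ columns independent and $d(H)=2$, for which $\Phi$ is not identifiable. This holds even when $H$ is known, the models are separable, and all variables are bounded.

So neither hypothesis on $H$ in Theorem 1 can be dropped, and $3$ cannot be replaced by $2$ in Theorem 2.

### The estimator

Call a positive variable $\epsilon'$ **normalized** if $E[\epsilon'/(1+\epsilon')]=1/2$. Every positive variable has exactly one normalized multiple.

A **candidate** $\theta=(k,G,\xi,\nu)$ consists of:

- an integer $1\le k\le J$ and a nonnegative $k\times J$ matrix $G$ with row sums one;
- a law $\xi$ on $\operatorname{cone}(G)\cap(0,\infty)^J$;
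- a product $\nu$ of $J$ normalized laws.

Let $P_\theta$ be the law of $X'\circ\epsilon'$ for $(X',\epsilon')\sim\xi\otimes\nu$. Put $\Gamma_n=\{1/n,2/n,\dots,n\}\cup\{\infty\}$. Call $\theta$ **feasible** if the distribution function of $P_\theta$ is within $n^{-1/3}$ of the empirical distribution function of $Y_1,\dots,Y_n$ at every point of $\Gamma_n^J$.

Let $V=\{v\in\mathbb R^J:\sum_jv_j=0\}$, and let $\ell(x)$ be the orthogonal projection of $\log x$ onto $V$. For $G>0$ put
$$\Lambda(G)=\ell(\operatorname{cone}(G)\setminus\{0\}),\qquad \omega(G)=\int_V e^{-\operatorname{dist}(v,\Lambda(G))}\,dv,$$
and put $\omega(G)=\infty$ otherwise. Define two scores,
$$S_1(\theta)=k+\omega(G),\qquad S_2(\theta)=2k+\det(GG^\top).$$

Choose a feasible $\hat\theta=(\hat K,\hat G,\hat\xi,\hat\nu)$ whose score is within $1/n$ of the infimum over feasible candidates. A feasible candidate with finite score always exists: take the empirical law, no noise, and a positive $G$ close to $I_J$. The choice depends on finitely many counts, so it is measurable. Set
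$$\hat m_j=\int\min(x_j,n^{1/6})\,d\hat\xi(x),\qquad \hat\mu=(\hat G\hat G^\top)^{+}\hat G\hat m,$$
where $+$ denotes the pseudoinverse. Define $\hat\Phi$ by substituting $(\hat\mu,\hat G)$ for $(EW,H)$ in (2), and arbitrarily if a denominator vanishes.

**Theorem 4 (strong consistency).** In (1), let $(W_i)$ be stationary and ergodic. Let the vectors $\epsilon_i$ be i.i.d. and independent of $(W_i)$. Suppose one observation follows a separable source model, and that either

- (a) $H$ is positive and non-exceptional, $E|Y|<\infty$, and $S_1$ is used, or
- (b) $d(H)\ge3$, all moments of $Y$ are finite, and $S_2$ is used.

Then almost surely $\hat K=K$ for all large $n$, and $\hat\Phi\to\Phi$ up to row order.

Moreover, choose units so that the errors are normalized and the rows of $H$ sum to one. Then almost surely $\hat G\to H$ up to row order, and $\hat\xi,\hat\nu$ converge weakly to the laws of $X,\epsilon$.

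This covers the lognormal simulation model of [1] at every noise level.

**Credit for ideas.** The use of complex zeros to separate signal from noise comes from [9], and Lemma 7 adapts a geometric idea of [10]. Equation (4) is in the tradition of Kotlarski [11]. The elimination in Section 5 is an operator analogue of the Darmois–Skitovich differencing argument. Minimizing a functional over a confidence set follows Donoho [12].

## 3. Preliminaries

An entire function $F$ is in the **Cartwright class** if it has exponential type and $\int_{\mathbb R}\log^+|F(x)|/(1+x^2)\,dx<\infty$. Fourier transforms of compactly supported measures are examples. Besides the theorems of Hadamard and Paley–Wiener, we use the following classical facts [13, 14].

**(F1)** If $F$ is Cartwright and $F(0)\ne0$, then $\int_{\mathbb R}|\log|F(x)||/(1+x^2)\,dx<\infty$. It has $O(r)$ zeros $\zeta$ in $|\zeta|\le r$, and $\sum|\operatorname{Im}(1/\zeta)|<\infty$.

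**(F2) (Lindelöf.)** Suppose a sequence of nonzero points has $O(r)$ terms in $|\zeta|\le r$, and the sums $\sum_{|\zeta|\le r}1/\zeta$ are bounded. Then $\prod(1-z/\zeta)e^{z/\zeta}$ has exponential type.

**(F3) (Beurling–Malliavin.)** If $F$ is Cartwright and $\eta>0$, there is an entire $m\not\equiv0$ of exponential type at most $\eta$ with $(1+|F|)|m|$ bounded on $\mathbb R$.

**(F4) (Titchmarsh.)** For nonzero, compactly supported $g,\beta\in L^1(\mathbb R;\mathbb C)$,
$$\operatorname{conv}\operatorname{supp}(g*\beta)=\operatorname{conv}\operatorname{supp}g+\operatorname{conv}\operatorname{supp}\beta.$$

For two decompositions of $Y$, let $\varphi_j,\tilde\varphi_j$ be the characteristic functions of $\log\epsilon_j,\log\tilde\epsilon_j$.

**Lemma 5.** If there is $a\in\mathbb R^J$ with $\varphi_j(t)=e^{ia_jt}\tilde\varphi_j(t)$ near $0$ for every $j$, then the decompositions are equivalent.

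*Proof.* The characteristic functions of $\log\tilde X$ and $\log X+a$ agree on a cube around $0$. Since $E|X|<\infty$, the function
$$z\mapsto E\big[X_1^zX_2^{it_2}\cdots X_J^{it_J}\big]$$
is continuous on $0\le\operatorname{Re}z\le1$ and holomorphic inside. The same holds for $\tilde X$. By Schwarz reflection, such a function is determined by its values on any interval of the imaginary axis.

Extending the equality one coordinate at a time gives $\tilde X\sim e^a\circ X$. The same argument shows that the characteristic function of $\log X_j$ vanishes on no interval. Cancelling it gives $\varphi_j(t)=e^{ia_jt}\tilde\varphi_j(t)$ for all $t$. ∎

## 4. Positive profiles

If $H>0$, then $\ell(X)$ is bounded, whatever the tails of $W$. Let $\bar e_j$ be the projection of $e_j$ onto $V$.

Call $X$ **pinned** if $S=\operatorname{supp}\ell(X)$ is compact and, for every $j$, some line parallel to $\bar e_j$ meets $S$ in exactly one point.

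**Lemma 6.** If $C(X)=\operatorname{cone}(H)$, where $H$ is positive, of full row rank and non-exceptional, then $X$ is pinned.

*Proof.* The compact support of $X/|X|$ contains the extreme points of its convex hull. Hence every $\ell(h_k)$ lies in $S$.

Fix $j$. A positive $x$ satisfies $\ell(x)\in\ell(h_k)+\mathbb R\bar e_j$ exactly when $x=\lambda h_k+\tau e_j$ with $\lambda>0$. It suffices to find $k$ for which $x\in\operatorname{cone}(H)$ forces $\tau=0$.

If $e_j$ is outside the row space, any $k$ works. This covers $K=1$ and the non-exceptional case $K=2$.

Otherwise $K\ge3$ and $e_j=H^\top a$. Since $H>0$ and $e_j$ has a zero entry, $a$ has a positive entry and a negative entry. Let $k$ be a third index. Then $\lambda e_k+\tau a\ge0$ forces $\tau=0$. ∎

For $t$ in the complexification $V_{\mathbb C}$, put $f(t)=Ee^{it\cdot\ell(X)}$, and define $\tilde f$ likewise.

**Lemma 7.** If $X$ is pinned, then $f$ does not vanish identically on any hyperplane $\{t\in V_{\mathbb C}:t_j=z\}$.

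*Proof.* Suppose it does. Put $Z=\ell(X)$, fix $l\ne j$, and let $\pi$ be the orthogonal projection of $V$ onto $U=\{u\in V:u_j=0\}$. Its kernel is $\mathbb R\bar e_j$. Taking $t=z(e_j-e_l)+u$ gives
$$E\big[e^{iz(Z_j-Z_l)}e^{iu\cdot\pi Z}\big]=0\qquad(u\in U).$$
By Fourier uniqueness, $E[e^{iz(Z_j-Z_l)}\mid\pi Z\in B]=0$ whenever $P(\pi Z\in B)>0$.

Let $v$ be the only point of $S$ on some line parallel to $\bar e_j$, and let $B$ run through balls shrinking to $\pi v$. By compactness, $S\cap\pi^{-1}B$ shrinks to $v$. The conditional expectations therefore tend to $e^{iz(v_j-v_l)}\ne0$, a contradiction. ∎

**Lemma 8.** Consider two decompositions of $Y$ with $X$ pinned and $\ell(\tilde X)$ bounded. Then each $p_j=\varphi_j/\tilde\varphi_j$ extends from a real neighbourhood of $0$ to a Cartwright function, and
$$\tilde f(t)=f(t)\prod_jp_j(t_j)\qquad(t\in V_{\mathbb C}). \tag{3}$$
If $\tilde X$ is also pinned, the decompositions are equivalent.

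*Proof.* For $t\in V$ we have $t\cdot\ell(X)=t\cdot\log X$. So (3) holds for small real $t$. Let $r=\tilde f/f$, which is meromorphic on $V_{\mathbb C}$ with $r(0)=1$.

*Meromorphic continuation.* For distinct $j,k,l$ and small real $u,v$,
$$\frac{p_j(u+v)}{p_j(u)p_j(v)}=R(u,v):=\frac{r\big((u+v)e_j-ue_k-ve_l\big)}{r\big(u(e_j-e_k)\big)\,r\big(v(e_j-e_l)\big)}. \tag{4}$$
The continuous logarithm $g$ of $p_j$ with $g(0)=0$ thus satisfies
$$g(u+v)-g(u)-g(v)=\log R(u,v).$$
Integrating in $v$ over a short interval shows that $g$ is $C^1$. Differentiating at $v=0$ gives $g'(u)=g'(0)+\partial_v\log R(u,0)$. So $p_j$ is analytic near $0$.

The identity $p_j(2u)=p_j(u)^2R(u,u)$ now extends $p_j$ meromorphically to $\mathbb C$. By analytic continuation, (3) holds as an identity of meromorphic functions, and $p_j(-\bar z)=\overline{p_j(z)}$.

*No poles.* Suppose $p_j$ has a pole at $z$. Since $J\ge3$, every other coordinate is nonconstant on $\{t_j=z\}$. Hence the factors $p_l(t_l)$, $l\ne j$, are finite and nonzero on a dense subset of this hyperplane. By (3), $f$ vanishes there, contradicting Lemma 7. So $p_j$ is entire. If $\tilde X$ is pinned, the symmetric argument shows that $p_j$ has no zeros.

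*Exponential type.* By (3), the zeros of $p_j$, with multiplicity, are among those of the Cartwright function $z\mapsto\tilde f(z(e_j-e_k))$. They are symmetric under $\zeta\mapsto-\bar\zeta$, so the real parts cancel in the sum of $1/\zeta$ over any disc centred at $0$. By (F1) and (F2),
$$p_j=e^{\gamma_j}\Pi_j,$$
where $\Pi_j$ has exponential type, $\Pi_j(0)=1$, and $\gamma_j$ is entire with $\gamma_j(0)=0$.

Fix $t\in V$. The functions $z\mapsto\tilde f(zt)$ and $z\mapsto f(zt)\prod_j\Pi_j(zt_j)$ have exponential type and the same zeros. By Hadamard's theorem, $\sum_j\gamma_j(zt_j)$ is linear in $z$. Hence
$$\sum_j\gamma_j(t_j)=\sum_j\gamma_j'(0)t_j\qquad(t\in V).$$
Differentiating along $e_j-e_k$ and then $e_j-e_l$ gives $\gamma_j''=0$. So $p_j$ has exponential type.

*Logarithmic integral.* For almost every real $x$,
$$|p_j(x)|^2=p_j(x)p_j(-x)=\frac{r(x(e_j-e_k))\,r(x(e_l-e_j))}{r(x(e_l-e_k))}.$$
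Applying (F1) to the six Fourier transforms on the right shows that $p_j$ is Cartwright.

Finally, if $\tilde X$ is pinned, then $\Pi_j=1$. Thus $p_j(z)=e^{ia_jz}$, with $a_j$ real by the symmetry of $p_j$, and Lemma 5 applies. ∎

**Theorem 1 follows from Lemmas 6 and 8.** ∎

For estimation we must also handle competitors that are not pinned, because being pinned is not preserved under weak limits. The next lemma shows that the true cone is minimal among all competitors with bounded ratios.

**Lemma 9.** Consider two decompositions of $Y$ with $X$ pinned and $\ell(\tilde X)$ bounded. Then $b\circ C(X)\subset C(\tilde X)$ for some $b\in(0,\infty)^J$.

*Proof.* Fix $\eta>0$. Apply (F3) to $p_j$ with type $\eta/2$, multiply the multiplier by $\sin(\eta z/2)/z$, and use the Paley–Wiener theorem. This gives nonzero compactly supported $\alpha_j,\beta_j\in L^2(\mathbb R)$ with
$$\operatorname{supp}\alpha_j\subset[-\eta,\eta],\qquad \hat\beta_j=p_j\hat\alpha_j,$$
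where $\hat\alpha(z)=\int e^{iz\tau}\alpha(\tau)\,d\tau$.

For $g\in C_c(V)$, write $(g*_j\beta)(v)=\int g(v-\tau\bar e_j)\beta(\tau)\,d\tau$. Its Fourier transform is $\hat g(t)\hat\beta(t_j)$. Let $\lambda,\tilde\lambda$ be the laws of $\ell(X),\ell(\tilde X)$. Let $\rho\ge0$ be continuous and supported in the ball of radius $\eta$, with $\rho(0)>0$. By (3),
$$(\rho*\tilde\lambda)*_1\alpha_1\cdots*_J\alpha_J=(\rho*\lambda)*_1\beta_1\cdots*_J\beta_J. \tag{5}$$

Let $N_\eta$ be the closed $(J+1)\eta$-neighbourhood of $\operatorname{supp}\tilde\lambda$, and put $A_\eta=\ell(\operatorname{conv}\ell^{-1}(N_\eta))$. This set is compact, and the left side of (5) vanishes outside it.

The map $\ell$ sends the straight segment from $e^v$ to $e^{v+\tau e_j}$ onto the segment from $v$ to $v+\tau\bar e_j$. Hence $A_\eta$ has the **interval property**: its intersection with any line parallel to any $\bar e_j$ is an interval, possibly empty. Translates of $A_\eta$ also have this property.

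*Claim.* Let $A$ be closed with the interval property, and let $c_j=\min\operatorname{supp}\beta_j$. If $g*_j\beta_j$ vanishes outside $A$, then $g$ vanishes outside $A-c_j\bar e_j$.

To prove the claim, restrict to a line parallel to $\bar e_j$ on which $g\not\equiv0$. Let $[u,u']$ be the convex hull of the support of this restriction. By (F4), the convex hull of the support of the convolution contains $[u,u']+c_j$. That hull lies in $A$ by the interval property. The claim follows.

Apply the claim $J$ times to (5). Then $\rho*\lambda$ vanishes outside a translate $A_\eta-a_\eta$. Since $\rho*\lambda>0$ on $S=\operatorname{supp}\lambda$, we get $S+a_\eta\subset A_\eta$.

As $\eta\downarrow0$, the compact sets $A_\eta$ decrease to $\ell(C(\tilde X)\setminus\{0\})$. So the $a_\eta$ have a limit point $a$, and $e^a\circ X\in C(\tilde X)$ almost surely. ∎

## 5. Proof of Theorem 2

Write $x^s=\prod_jx_j^{s_j}$, and define
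$$M(s)=EX^s,\quad \tilde M(s)=E\tilde X^s,\quad p_j(z)=\frac{E\epsilon_j^z}{E\tilde\epsilon_j^z},\quad q_j(z)=\frac{p_j(z+1)}{p_j(z)}.$$
Put $m=\infty$ in case (i) and $m=J+1$ in case (ii). By independence and positivity, the signals and errors inherit the moments of $Y$. Thus $M,\tilde M$ are holomorphic where $\operatorname{Re}s_j>0$ and $\sum_j\operatorname{Re}s_j<m$. Each $p_j$ is meromorphic on $0<\operatorname{Re}z<m$ and positive on $(0,m)$, and
$$\tilde M(s)=M(s)\prod_jp_j(s_j). \tag{6}$$

Let $I$ be the union of the supports of the vectors in $\tilde L^\perp$. Choose $\tilde c\in\tilde L^\perp$ with support exactly $I$; a generic vector will do. In case (ii), $I=\{1,\dots,J\}$. Write $\Delta u(z)=u(z+1)-u(z)$.

**Step 1: $\Delta^{J-1}q_j=0$ for $j\in I$.**

Work with positive real $s$. Let $T_jF(s)=F(s+e_j)$, and for $c\in L^\perp$ put
$$A_c=\sum_lc_lT_l,\qquad B=\sum_l\tilde c_l\,q_l(s_l)T_l.$$
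Since $c\cdot X=0$, we have $A_cM=0$. Since $\tilde c\cdot\tilde X=0$, equation (6) gives $BM=0$. So all iterated commutators of these operators annihilate $M$. A direct computation gives
$$\Big[A_c,\ \sum_lu_l(s_l)T_l^n\Big]=\sum_lc_l\,(\Delta u_l)(s_l)\,T_l^{n+1}.$$

Fix $j\in I$. For $l\ne j$, no nonzero vector of $L$ is supported in $\{j,l\}$. Hence there is $c^{(l)}\in L^\perp$ with $c^{(l)}_j=1$ and $c^{(l)}_l=0$. Commuting $B$ successively with the $J-1$ operators $A_{c^{(l)}}$ removes every term except the $j$th:
$$\tilde c_j\,(\Delta^{J-1}q_j)(s_j)\,M(s+Je_j)=0\qquad(|s|<m-J).$$
Since $M>0$, we get $\Delta^{J-1}q_j=0$ on $(0,m-J)$, and hence on the corresponding complex strip.

**Step 2: each $q_j$ is constant.**

Expand $E[(\tilde c\cdot\tilde X)^2\tilde X^s]=0$ using (6), and divide by $\prod_lp_l(s_l)$. For positive real $s$ with $|s|<m-2$, this gives
$$0=E\Big[\Big(\sum_j\tilde c_jq_j(s_j)X_j\Big)^2X^s\Big]+\sum_j\tilde c_j^2\,q_j(s_j)\,\Delta q_j(s_j)\,M(s+2e_j). \tag{7}$$
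We first show that $\Delta q_j\equiv0$ for $j\in I$.

In case (i), fix $x>0$. By Step 1, $n\mapsto q_j(x+n)$ is a polynomial that is positive on the nonnegative integers. It is therefore constant or eventually strictly increasing. Take $s=(x+n,\dots,x+n)$ with $n$ large. All terms in (7) are then nonnegative, so all vanish. Every one of these polynomials is thus constant.

In case (ii), exchanging the two decompositions gives $\Delta^{J-1}(1/q_j)=0$ as well. The two recurrences continue $q_j$ and $1/q_j$ meromorphically to the right half-plane, where their product remains $1$. For all but countably many $x>0$, both $n\mapsto q_j(x+n)$ and its reciprocal are then polynomials. So both are constant.

In either case, (7) now gives $\sum_j\tilde c_jq_j(s_j)X_j=0$ almost surely, for each small positive $s$. Compare two values of $s$ that differ only in coordinate $j\in I$. Since $\tilde c_jX_j\neq0$, the function $q_j$ is constant on an interval. Hence $q_j\equiv b_j>0$.

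It remains to show that $I$ contains every index in case (i). Identity (7) holds for every $\tilde c\in\tilde L^\perp$. So multiplying coordinate $j$ by $b_j$, for $j\in I$, maps $\tilde L^\perp$ injectively into $L^\perp$. This map is onto because $\dim\tilde L\le\dim L$. Thus every vector of $L^\perp$ is supported in $I$. An index $j\notin I$ would give $e_j\in L$, contradicting $d(L)\ge3$.

**Step 3: $p_j$ has no zeros or poles in $0<\operatorname{Re}z<3$.**

Suppose $p_j(z)=0$. By (6), $\tilde M(s)=0$ when $s_j=z$ and the other $s_l$ are small and positive. Since $m\ge4$, analytic continuation and dominated convergence extend this to all purely imaginary $s_l$, $l\ne j$. Fourier uniqueness gives
$$E[\tilde X_j^z\mid(\tilde X_l)_{l\ne j}]=0.$$
But $\tilde c_j\ne0$, so $\tilde X_j$ is a function of the other coordinates. Hence $\tilde X_j^z=0$, which is impossible. The symmetric argument excludes poles.

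**Step 4: removing the periodic factor.**

The function $P(z)=p_j(z)b_j^{-z}$ has period one. Such periodic factors are what make the lognormal moment problem indeterminate. We exclude them using Step 3.

On $0<\operatorname{Re}z<3$, the function $P$ is holomorphic, zero-free, and a quotient of bounded holomorphic functions. So $u=\log|P|$ is a difference of two positive harmonic functions.

Map the strip to the unit disc by $w=\tan(\pi(z-3/2)/6)$. For $z=x+iy$ with $1\le x\le2$, we have $1-|w|\ge ce^{-\pi|y|/3}$. Harnack's inequality gives
$$|u(x+iy)|\le Ce^{\pi|y|/3}\qquad(1\le x\le2).$$
Since $u$ is harmonic and periodic, its $n$th Fourier coefficient in $x$ has the form $A_ne^{2\pi ny}+B_ne^{-2\pi ny}$ for $n\ne0$. The bound forces $A_n=B_n=0$. So $P$ is constant on $(0,3)$, and $P(0+)=1$.

Thus $E\epsilon_j^z=E(b_j\tilde\epsilon_j)^z$ on the strip. Letting $\operatorname{Re}z\downarrow0$ and applying Lemma 5 completes the proof. ∎

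## 6. Proof of Theorem 4

Choose units so that the errors are normalized and the rows of $H$ sum to one. This changes neither $\Phi$ nor the hypotheses. Let $\xi,\nu$ be the laws of $X,\epsilon$.

**Step 1: the true cone is eventually feasible.**

Let $\xi_n$ be the empirical law of the unobserved vectors $H^\top W_1,\dots,H^\top W_n$, and put $\theta_n=(K,H,\xi_n,\nu)$. Conditionally on $(W_i)$, the observations are independent and their average law is $P_{\theta_n}$. By Hoeffding's inequality,
$$P(\theta_n\text{ is not feasible})\le2(n^2+1)^Je^{-2n^{1/3}}.$$
This is summable, so almost surely $\theta_n$ is eventually feasible. No rate in the ergodic theorem is needed for this.

The ergodic theorem also gives, almost surely, $\xi_n\Rightarrow\xi$ and
$$\int(6y_j-R)_+\,dP_{\theta_n}(y)\to E(6X_j\epsilon_j-R)_+ \tag{8}$$
for every $j$ and every integer $R$. Work on the intersection of these events.

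For large $n$, the score of $\hat\theta$ exceeds that of $(K,H)$ by at most $1/n$. The distribution functions of $P_{\hat\theta}$ and $P_{\theta_n}$ differ by at most $2n^{-1/3}$ on the grid. By monotonicity, $P_{\hat\theta}$ converges weakly to the law of $Y$.

**Step 2: compactness.**

A normalized $\epsilon'$ satisfies $P(\epsilon'>1/3)\ge1/3$ and $P(\epsilon'<3)\ge1/3$. So under any candidate, with $Y'=X'\circ\epsilon'$,
$$P(X'_j>x)\le3P(Y'_j>x/3),\qquad P(X'_j<x)\le3P(Y'_j<3x). \tag{9}$$
Hence the laws $\hat\xi$ are tight in $(0,\infty)^J$. So are the laws $\hat\nu$, because $\epsilon'_j=Y'_j/X'_j$.

Every subsequence therefore has a further subsequence along which
$$\hat K=k,\qquad \hat G\to G,\qquad \hat\xi\otimes\hat\nu\Rightarrow\operatorname{Law}(\tilde X,\tilde\epsilon).$$
The limit errors are independent and normalized, $\tilde X\in\operatorname{cone}(G)$, and $\tilde X\circ\tilde\epsilon\sim Y$. Also $E|\tilde X|<\infty$, since $E|Y|<\infty$. So the limit is a decomposition of $Y$.

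**Step 3(a): the limit under $S_1$.**

The set $\Lambda(\hat G)$ is connected. If its diameter is $D$, it contains at least $D/2$ points at mutual distances at least $2$. Hence $\omega(\hat G)\ge c_JD$, and the diameters stay bounded. By tightness of $\hat\xi$, these sets all meet one compact set, so they all lie in one compact set.

It follows that $G>0$ and $\Lambda(\hat G)\to\Lambda(G)$ in Hausdorff distance. Thus $\omega(\hat G)\to\omega(G)$, and
$$k+\omega(G)\le K+\omega(H). \tag{10}$$

By Lemmas 6 and 9, for some $b>0$,
$$b\circ\operatorname{cone}(H)\subset C(\tilde X)\subset\operatorname{cone}(G).$$
So $k\ge K$. The integral defining $\omega$ is translation invariant and strictly increasing under inclusion of compact sets. Hence $\omega(G)\ge\omega(H)$, with equality only if the three cones coincide.

By (10), $k=K$ and the cones do coincide. Then $\tilde X$ is pinned by Lemma 6, and the decompositions are equivalent by Lemma 8. Both errors are normalized, so the change of units is trivial. Therefore $\tilde X\sim X$, $\tilde\epsilon\sim\epsilon$, and $G=H$ up to row order.

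**Step 3(b): the limit under $S_2$.**

Hadamard's inequality gives $0\le\det(GG^\top)\le1$ for row-stochastic $G$. The score bound therefore forces $k\le K$. Theorem 2(i) and the normalization give $\tilde X\sim X$ and $\tilde\epsilon\sim\epsilon$.

Thus $\operatorname{cone}(H)\subset\operatorname{cone}(G)$. So $k=K$ and $H=AG$ for a nonnegative row-stochastic $A$. The score bound now gives
$$0<\det(GG^\top)\le\det(HH^\top)=(\det A)^2\det(GG^\top).$$
By Hadamard's inequality, every row of $A$ has Euclidean norm one. Hence $A$ is a permutation matrix.

In both cases every subsequential limit is the true model. So $\hat K=K$ eventually, $\hat\xi\Rightarrow\xi$, $\hat\nu\Rightarrow\nu$, and $\hat G\to H$ after reordering rows.

**Step 4: the means.**

Let $R\ge3$ be an integer and $R\le u\le n^{1/6}$. The integer $\lfloor u/3\rfloor$ lies in $\Gamma_n$ and is at least $u/6$. By (9) and Step 1,
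$$\hat\xi\{x_j>u\}\le3P_{\theta_n}\{6y_j>u\}+6n^{-1/3}.$$
Integrating and using (8),
$$\limsup_n\int_R^{n^{1/6}}\hat\xi\{x_j>u\}\,du\le3E(6X_j\epsilon_j-R)_+.$$
The right side tends to $0$ as $R\to\infty$. By weak convergence, the integral over $[0,R]$ tends to $E\min(X_j,R)$. Hence $\hat m\to EX=H^\top EW$.

Since $H$ has full row rank, $\hat\mu\to EW$. The denominators in (2) equal $EX_j>0$, so $\hat\Phi\to\Phi$. ∎

## 7. Proof of Proposition 3

**(a)** After rescaling rows and reordering, $h_1=(g,\alpha)$ and $h_2=(g,\beta)$, with $g\in(0,\infty)^{J-1}$ and $0<\alpha<\beta$. Let $W$ be uniform on $\{e_1,e_2\}$. Let $\epsilon_J$ be uniform on $\{1/2,3/2\}$, and let all other errors equal $1$. The first column of $\Phi$ is $(1/2,1/2)^\top$.

The same $Y$ has a noiseless separable model with profiles $(g,\alpha/2)$ and $(g,3\beta/2)$. In that model the second source's share of the first pollutant is
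$$\frac{(\alpha+\beta)/2-\alpha/2}{3\beta/2-\alpha/2}=\frac{\beta}{3\beta-\alpha}<\frac12.$$

**(b)** Let $H=[I_K\ \ \mathbf 1]$. Fix $c>0$ and a source $k$. Take
$$W\sim\operatorname{Dirichlet}(\mathbf 1+ce_k),\qquad \epsilon_k\sim\operatorname{Beta}(1,c),$$
with all other errors equal to $1$. This model is separable, and the last coordinate of $Y$ equals $1$.

By the splitting property of the Dirichlet law, the first $K$ coordinates of $Y$ are distributed as the first $K$ coordinates of $\operatorname{Dirichlet}(1,\dots,1,c)$ on $K+1$ parts. So the law of $Y$ does not depend on $k$. However,
$$\Phi=\Big[\,I_K\quad \frac{\mathbf 1+ce_k}{K+c}\,\Big],$$
and different values of $k$ give matrices that are not row permutations of each other. For large $c$, the same data are compatible with any one source producing nearly all of the last pollutant. ∎

## 8. Scope

The results assume positive observations and errors that are independent across pollutants, apart from a common factor absorbed into $W$. The rank-one-error theorem of [1] covers every full-rank $H$. Proposition 3 shows that no theorem for entrywise errors can do so. We claim neither a convergence rate nor an efficient algorithm, and we do not know whether the moment conditions in Theorem 2 can be removed.
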